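# Ergodic products of powers in infinite measure: a classification, and an answer to Bergelson's question

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an ergodic infinite measure preserving transformation $T$, consider the family of all tuples $(a_1,\dots,a_k)$ of nonzero integers such that $T^{a_1}\times\dots\times T^{a_k}$ is ergodic. We determine exactly which families occur. Every nonempty family closed under permutation, deletion of entries and rational rescaling is realized by a rank-one transformation, which can be chosen rigid or of zero type. In particular, there is a rank-one $T$ of infinite ergodic index such that $T\times T^{-1}$ is not ergodic. This answers a question of Bergelson. The realization theorem holds for all countable Abelian groups of unbounded exponent. Bergelson's phenomenon occurs for a countable Abelian group $G$ if and only if $2G$ is infinite.

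## 1. Introduction

Throughout, $G$ is a countably infinite Abelian group. An *i.m.p. action* is a measure preserving action $T=(T_g)_{g\in G}$ on a nonatomic standard space $(X,\mu)$ of infinite $\sigma$-finite measure. An *exponent tuple* is a sequence $\mathbf a=(a_1,\dots,a_k)$ of nonzero integers, of length $|\mathbf a|=k\ge1$. Put
$$
T^{\mathbf a}=(T_{a_1g}\times\dots\times T_{a_kg})_{g\in G},\qquad
\mathcal E(T)=\{\mathbf a: T^{\mathbf a}\text{ is ergodic}\}.
$$
The *ergodic index* of $T$ is the supremum of those $k$ for which the Cartesian power $T^{\times k}$ is ergodic. The *conservative index* is defined in the same way.

We call an action *conservative* if every set of positive measure contains two distinct points of one orbit. For free actions this is the usual notion. The action $T$ is *rigid* if there is a sequence $g_n\to\infty$ with $\mu(T_{g_n}A\triangle A)\to0$ for all $A$ of finite measure. It is of *zero type* if $\mu(T_gA\cap A)\to0$ as $g\to\infty$ for all such $A$. Funny rank one and rank one are as in [D2].

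### Previous results

- Kakutani and Parry [KP] constructed Markov shifts of every ergodic index.
- Day, Grivna, McCartney and Silva [DGMS] constructed a rank-one transformation with all $T^{\mathbf a}$ ergodic. Adams, Friedman and Silva [AFS] constructed one of infinite ergodic index with $T\times T^2$ not conservative.
- Bergelson then asked whether there is a transformation of infinite ergodic index such that $T\times T^{-1}$ is not ergodic [D1, Problem 10].
- Clancy et al. [C+] constructed a rank-one $T$ with $T\times T$ ergodic and $T\times T^{-1}$ not ergodic.
- Adams and Silva [AS] showed that the set of ratios $a/b\in(0,1)$ for which $T^a\times T^b$ is ergodic can be any subset of $\mathbb Q\cap(0,1)$. They also controlled the conservativity of these two-fold products, and constructed rank-one transformations of each finite ergodic index.
- For every $G$ with an element of infinite order and every $k$, Danilenko [D2, Theorems 0.1, 0.2] constructed rigid and zero-type funny rank-one actions of ergodic index $k$ such that all $k$-fold products of $T$ and $T^{-1}$ are ergodic. He also constructed actions with $T\times T$ ergodic and $T\times T^{-1}$ not ergodic, in which $T^{\times3}$ is not conservative [D2, Theorem 0.3].
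- Loh, Silva and Athiwaratkun [LSA] obtained zero-type rank-one transformations of ergodic index $k$ and any conservative index $p\ge k$, solving Problem 1 of [D2]. They record Bergelson's question as open.

I know of no later solution of Bergelson's question, or of the following two problems from [D2] about rank-one transformations. Problem 2 asks whether $T\times T^{-1}$ can be ergodic while $T\times T$ is not. Problem 3 asks whether $T\times T\times T$ can be ergodic while $T\times T^{-1}$ is not.

### New results

For exponent tuples $\mathbf b$ and $\mathbf a$ of lengths $l$ and $k$, write $\mathbf b\preceq\mathbf a$ if there are an injection $\sigma:\{1,\dots,l\}\to\{1,\dots,k\}$ and $\lambda\in\mathbb Q\setminus\{0\}$ such that $b_j=\lambda a_{\sigma(j)}$ for all $j$. A nonempty family $\mathcal E$ of exponent tuples is *hereditary* if $\mathbf b\preceq\mathbf a\in\mathcal E$ implies $\mathbf b\in\mathcal E$. Such a family contains all tuples of length one.

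**Theorem A.** *Suppose that $G$ has unbounded exponent, for example that it has an element of infinite order. Let $\mathcal E$ be any hereditary family.*

*(i) There is a rigid funny rank-one i.m.p. action $T$ of $G$ such that $\mathcal E(T)=\mathcal E$ and every $T^{\mathbf b}$ is conservative.*

*(ii) Let $p\in\{1,2,\dots,\infty\}$ satisfy $|\mathbf a|\le p$ for all $\mathbf a\in\mathcal E$. There is a zero-type funny rank-one i.m.p. action $T$ of $G$ such that $\mathcal E(T)=\mathcal E$ and:*

- *$T^{\mathbf b}$ is conservative if $|\mathbf b|\le p$;*
- *$T^{\mathbf b}$ is not conservative if $|\mathbf b|>p$ and $\mathbf b$ is not of the form $(b,-b)$.*

*These actions are free. If $G=\mathbb Z^d$, they are of rank one.*

The exception in (ii) matters only when $p=1$. It cannot be removed, because $T\times T^{-1}$ is conservative for every funny rank-one action [D2, Theorem 0.4].

Taking $\mathcal E=\{\mathbf a:|\mathbf a|\le k\}$ recovers Theorems 0.1 and 0.2 of [D2] and the theorem of [LSA] quoted above. Taking the constant tuples of length at most $2$, with $p=2$, recovers Theorem 0.3 of [D2]. Other choices settle the open problems.

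**Corollary.** *Each of the following properties holds for some rigid rank-one i.m.p. transformation and for some zero-type one.*

1. *$T^{a_1}\times\dots\times T^{a_k}$ is ergodic if and only if all $a_i$ have the same sign. In particular, $T$ has infinite ergodic index and $T\times T^{-1}$ is not ergodic.*
2. *$T^{a_1}\times\dots\times T^{a_k}$ is ergodic if and only if the $a_i$ are pairwise distinct. In particular, $T\times T^{-1}$ is ergodic and $T\times T$ is not.*

Both families are hereditary, so this follows from Theorem A. Part 1 answers Bergelson's question and Problem 3 of [D2]. Part 2 answers Problem 2.

For finitely generated groups, Theorem A has a converse.

**Theorem B.** *Let $T$ be an i.m.p. action of a finitely generated $G$. If $\mathcal E(T)$ contains a tuple of length at least two, then it is hereditary.*

*For $G=\mathbb Z$, the families $\mathcal E(T)$ of ergodic i.m.p. transformations are exactly the hereditary families and the families*
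$$\mathcal E_P=\{(a): a\text{ has no prime factor in }P\},$$
*where $P$ is a set of primes.*

For products of $T$ and $T^{-1}$ we can also treat groups of bounded exponent. Let $\mathcal S(T)$ be the set of $(r,s)\in\mathbb Z_{\ge0}^2$ such that $T^{\times r}\times(T^{-1})^{\times s}$ is ergodic, with $(0,0)$ included by convention.

**Theorem C.** *Suppose that $2G$ is infinite. A set $\mathcal S\subset\mathbb Z_{\ge0}^2$ equals $\mathcal S(T)$ for some ergodic i.m.p. action $T$ if and only if it contains $(1,0)$, is invariant under $(r,s)\mapsto(s,r)$, and is closed under decreasing coordinates. The action can be chosen of funny rank one, and either rigid or of zero type.*

*If $2G$ is finite, then for every i.m.p. action $T$, membership of $(r,s)$ in $\mathcal S(T)$ depends only on $r+s$.*

*In particular, $G$ has an i.m.p. action of infinite ergodic index with $T\times T^{-1}$ not ergodic if and only if $2G$ is infinite.*

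### Method

We use the $(C,F)$-construction. Three devices come from [AS], [C+], [D2] and [LSA]: padding each stage with generic elements, obtaining ergodicity from the Borel–Cantelli lemma, and proving non-ergodicity by descending through widely separated scales.

The new ingredient is Proposition 3.1. At each stage, the copies of the previous tower are indexed by words containing one marked letter. A copy is slightly displaced, or not, according to the position of its marker. A prescribed product $T^{\mathbf a}$ can move the marker in one coordinate and fix it in the others. With probability close to one, a product $T^{\mathbf b}$ with $\mathbf b\not\preceq\mathbf a$ cannot move the markers, apart from a harmless exchange when $\mathbf b=(b,-b)$.

## 2. Algebraic conventions

We treat two cases together.

- **Unbounded case.** $G$ has unbounded exponent. Put $R=\mathbb Z$ and $D=\mathbb Z\setminus\{0\}$.
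- **Bounded case.** $G$ has bounded exponent and $2G$ is infinite. By Prüfer's theorem, $G$ is a direct sum of cyclic groups. Infinitely many summands have the same order $q\ge3$. Put $R=\mathbb Z/q\mathbb Z$ and $D=\{1,-1\}$.

In Sections 2–5, all exponent tuples have entries in $D$. We prove Theorem A in both cases with this convention. Thus in the bounded case its hypotheses and conclusions concern only tuples of signs.

A *module* means a finitely generated free $R$-module with a given basis. The *support* of a vector is the set of basis elements that have nonzero coefficient in it. In both cases the following hold.

**(R1)** Multiplication by $a\in D$ is injective on every module and preserves supports.

**(R2)** For $a,b,a',b'\in D$, the equality $ab=a'b'$ holds in $R$ only if it holds in $\mathbb Z$. In particular, $1\ne-1$ in $R$.

**Lemma 2.1.** *Let $\Lambda$ be a module, and let $P\subset\Lambda\setminus\{0\}$ and $K\subset G$ be finite. There is a homomorphism $\theta:\Lambda\to G$ with $\theta(P)\cap K=\emptyset$.*

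*Proof.* In the bounded case, embed $\Lambda$ using summands of order $q$ in which all elements of $K$ have zero coordinate.

In the unbounded case, choose a homomorphism $\lambda:\Lambda\to\mathbb Z$ that vanishes nowhere on $P$, and put $\pi=\prod_{v\in P}\lambda(v)$. The group $\pi G$ is infinite, since otherwise $G$ would have bounded exponent. Choose $g$ with $\pi g\notin\bigcup_{v\in P}(\pi/\lambda(v))K$, and set $\theta(v)=\lambda(v)g$. ∎

Let $\mathbf b$ have length $l$. An $l$-tuple $(y_1,\dots,y_l)$ of elements of an Abelian group is **$\mathbf b$-parallel** if
$$b_iy_j=b_jy_i\quad\text{for all }i,j.$$
The $\mathbf b$-parallel tuples form a group that contains every $(b_1y,\dots,b_ly)$. Homomorphisms preserve this property. By (R1), *all entries of a $\mathbf b$-parallel tuple in a module have the same support.*

Maps are applied to tuples entry by entry.

## 3. The finite model

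**Proposition 3.1.** *Let $\mathbf a$ have length $k$, and let $M\ge4k^2$ and $L\ge1$ be integers. There are a module $\Lambda$, a finite set $V\subset\Lambda$ with $|V|\ge M$, and a function $\varphi:V\to\{0,1\}\subset\mathbb Z$ with the following properties.*

**(P1)** *There are disjoint sets $A,A'\subset V^k$ with $|A|\ge|V|^k/(12L^k)$, and a bijection $\mathbf v\mapsto\mathbf v'$ from $A$ to $A'$, such that*
$$
\mathbf v'-\mathbf v=(a_1h,\dots,a_kh)\ \text{ for some }h=h(\mathbf v)\in\Lambda,
\qquad \varphi(\mathbf v')-\varphi(\mathbf v)=(1,0,\dots,0).
$$

**(P2)** *Let $\mathbf b$ have length $l$. Call $\mathbf v\in V^l$ **$\mathbf b$-safe** if $\varphi(\mathbf v')-\varphi(\mathbf v)\in\mathbb Z^l$ is $\mathbf b$-parallel whenever $\mathbf v'\in V^l$ and $\mathbf v'-\mathbf v$ is $\mathbf b$-parallel. If $\mathbf b\not\preceq\mathbf a$, then the proportion of $\mathbf v\in V^l$ that are not $\mathbf b$-safe is at most $2l^3/M$.*

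**(P3)** *Call $\mathbf v\in V^l$ **$\mathbf b$-isolated** if there is no $\mathbf v'\in V^l\setminus\{\mathbf v\}$ such that $\mathbf v'-\mathbf v$ is $\mathbf b$-parallel. If $l\ge2$ and $\mathbf b$ is not of the form $(b,-b)$, then the proportion of $\mathbf v\in V^l$ that are not $\mathbf b$-isolated is at most $L^{-l}+l^2/M$.*

**(P4)** *For each $h\in\Lambda\setminus\{0\}$, the proportion of $v\in V$ with $v+h\in V$ is at most $2/L$.*

The proof occupies the rest of this section.

### 3.1. Letters and words

Let $\mathcal T$ be the set of tuples $t=(t_1,\dots,t_k)$ in which $t_1=0$ and $t_2,\dots,t_k$ are distinct elements of $\{1,\dots,M\}$. Let $\Gamma$ be the module with basis
$$e_0,e_1,\dots,e_M,\qquad u_t\quad(t\in\mathcal T).$$
The following pairwise distinct elements of $\Gamma$ are called *letters*:

- the *marker* $e_0$;
- the *common letters* $e_1,\dots,e_M$;
- the *rare letters* $e_{t_j}+a_ju_t$, for $t\in\mathcal T$ and $1\le j\le k$.

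There are $J=k|\mathcal T|$ rare letters. Let $Q$ be a large integer, to be fixed in §3.2, and put $N=1+JQ+MJQ$. Let $W\subset\Gamma^N$ be the set of all words of length $N$ that contain

- the marker exactly once,
- each common letter exactly $JQ$ times,
- each rare letter exactly $Q$ times.

Then $|W|\ge N\ge M$.

Form $\Lambda$ by adjoining $(L-1)|W|$ new basis vectors to $\Gamma^N$. Call them *fillers*. Let $V$ consist of $W$ and the fillers, so that $|V|=L|W|$.

View an element of $W^l$ as an array with $l$ rows and $N$ columns. Permuting columns preserves $W^l$. The *$j$-th marker column* is the column that contains the marker of row $j$. A column is *clean* if it equals $(e_{s_1},\dots,e_{s_l})$ with $s_1,\dots,s_l$ distinct.

In a uniformly random word of $W$, a given position carries a given common letter with probability at most $1/M$. It carries a letter that is not common with probability $(1+JQ)/N\le2/M$. The rows of a uniformly random array in $W^l$ are independent. Conditioning on row $j$ therefore gives
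$$
\mathbb P(\text{the $j$-th marker column is not clean})
\le\frac{2(l-1)}M+\binom{l-1}2\frac1M\le\frac{l^2}M. \tag{1}
$$

### 3.2. Definition of $\varphi$ and proof of (P1)

For $t\in\mathcal T$, define the columns
$$
\kappa_t=(e_{t_1},\dots,e_{t_k}),\qquad \rho_t=\kappa_t+(a_1u_t,\dots,a_ku_t).
$$
The column $\rho_t$ consists of rare letters.

Fix $m$ and let $Q\to\infty$. The entries in the first $m$ columns of a random array in $W^k$ converge in law to independent letters, with each rare letter having probability $\beta=1/(J(M+1))$. So the upper limit of the probability that some $\rho_t$ is missing from the array is at most $|\mathcal T|(1-\beta^k)^m$. Since $m$ is arbitrary, we can fix $Q$ such that, with probability at least $3/4$, every $\rho_t$ occurs.

Let $Y\subset W^k$ be the set of arrays whose first marker column is $\kappa_t$ for some $t$ and which contain $\rho_t$ for the same $t$. A clean first marker column always equals some $\kappa_t$. Hence (1) and $M\ge4k^2$ give $|Y|\ge|W|^k/2$.

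Call two arrays of $Y$ equivalent if they have the same $t$, the same set $I$ of positions occupied by $\kappa_t$ or $\rho_t$, and the same columns outside $I$. The column $\kappa_t$ occurs exactly once in such an array. By permuting columns we can place it at any position of $I$. So the equivalence class has exactly $|I|\ge2$ members.

Two distinct members of a class differ by the exchange of $\kappa_t$ with one copy of $\rho_t$. This has three consequences:

- Their difference is $(a_1h,\dots,a_kh)$, where $h\in\Gamma^N$ has $u_t$ at one position, $-u_t$ at another, and zeros elsewhere.
- The markers of their first rows are at different positions.
- For $j\ge2$, the markers of their $j$-th rows are at the same position, because neither exchanged column has a marker in row $j$.

Split each class into disjoint pairs, leaving out at most one member. This produces at least $|Y|/3\ge|W|^k/6$ pairs.

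Choose $\psi:\{1,\dots,N\}\to\{0,1\}$ uniformly at random. For each pair, the two positions of the first-row marker receive different values with probability $1/2$. Fix a $\psi$ for which this happens for at least half of the pairs. Define
$$\varphi(w)=\psi(\text{position of the marker in }w)\qquad(w\in W),$$
and put $\varphi=0$ on fillers.

From each of these pairs, put into $A$ the array whose first row has $\varphi=0$, and put the other into $A'$. Then $|A|\ge|W|^k/12=|V|^k/(12L^k)$, which proves (P1).

### 3.3. Two lemmas

**Lemma 3.2.** *Let $\mathbf b\not\preceq\mathbf a$ have length $l$. Let $\mathbf e=(e_{s_1},\dots,e_{s_l})$ be a clean column, and let $\mathbf y$ be a column of letters such that $\mathbf y-\mathbf e$ is $\mathbf b$-parallel. Then either $\mathbf y=\mathbf e$, or $\mathbf b=(b,-b)$ and $\mathbf y=(e_{s_2},e_{s_1})$.*

*Proof.* Since $\mathbf b\not\preceq\mathbf a$, we have $l\ge2$. Write $y_j=e_{s'_j}+r_j$, with $r_j$ in the span of the vectors $u_t$. By projection, both $(e_{s'_j}-e_{s_j})_j$ and $(r_j)_j$ are $\mathbf b$-parallel.

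The vectors $e_{s'_j}-e_{s_j}$ have a common support. If it is empty, then $s'_j=s_j$ for all $j$. Otherwise it has two elements and contains all the distinct vectors $e_{s_j}$. In that case $l=2$ and $(s'_1,s'_2)=(s_2,s_1)$, and comparing coefficients gives $b_1=-b_2$ by (R2). In either case the indices $s'_j$ are distinct.

It remains to show that all $r_j$ vanish. They too have a common support. If it is nonempty, it equals $\{u_t\}$ for a single $t$, and so
$$y_j=e_{t_{\sigma(j)}}+a_{\sigma(j)}u_t$$
for some map $\sigma:\{1,\dots,l\}\to\{1,\dots,k\}$. This map is injective, because the indices $t_{\sigma(j)}=s'_j$ are distinct. Moreover, $b_1a_{\sigma(j)}=b_ja_{\sigma(1)}$ holds in $R$, hence in $\mathbb Z$ by (R2). Thus $\mathbf b\preceq\mathbf a$, a contradiction. ∎

**Lemma 3.3.** *Let $\mathbf b$ have length $l\ge2$, and let $\mathbf v\ne\mathbf v'$ be elements of $V^l$ such that $\mathbf v'-\mathbf v$ is $\mathbf b$-parallel. Suppose that the entries of $\mathbf v$ are distinct, and that some entry of $\mathbf v$ or $\mathbf v'$ is a filler $z$. Then $\mathbf b=(b,-b)$ and $\mathbf v'=(v_2,v_1)$.*

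*Proof.* The vectors $\Delta_j=v'_j-v_j$ have a common support, so they are all nonzero. One of them has $z$ in its support, so all of them do. Therefore, for each $j$, exactly one of $v_j,v'_j$ equals $z$. Denote the other by $y_j$. Then $\Delta_j=\varepsilon_j(z-y_j)$ with $\varepsilon_j=\pm1$.

Comparing coefficients of $z$ in $b_i\Delta_j=b_j\Delta_i$ gives $b_i\varepsilon_j=b_j\varepsilon_i$, by (R2). Then (R1) gives $y_i=y_j$. So all $v_j$ lie in $\{z,y_1\}$. Since they are distinct, we get $l=2$, $\mathbf v'=(v_2,v_1)$ and $\varepsilon_1=-\varepsilon_2$. Hence $b_1=-b_2$. ∎

### 3.4. Proof of (P2)–(P4)

The proportion of $\mathbf v\in V^l$ with a repeated entry is at most $l^2/|V|\le l^2/M$.

**(P2).** Discard the tuples with a repeated entry, and the arrays in $W^l$ that have a marker column which is not clean. By (1), the discarded proportion is at most $l^2/M+l^3/M\le2l^3/M$. We show that every remaining $\mathbf v$ is $\mathbf b$-safe.

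Let $\mathbf v'\ne\mathbf v$, with $\mathbf v'-\mathbf v$ $\mathbf b$-parallel. If a filler occurs in $\mathbf v$ or $\mathbf v'$, Lemma 3.3 shows that $\mathbf b=(b,-b)$ and that $\varphi(\mathbf v')-\varphi(\mathbf v)$ has the form $(\eta,-\eta)$. This is $\mathbf b$-parallel.

Otherwise $\mathbf v,\mathbf v'\in W^l$, and Lemma 3.2 applies to each marker column of $\mathbf v$.

- If $\mathbf b$ is not of the form $(b,-b)$, these columns are unchanged in $\mathbf v'$. Each row has only one marker, so $\varphi(\mathbf v')=\varphi(\mathbf v)$.
- If $\mathbf b=(b,-b)$, the two marker columns of $\mathbf v$ are at different positions, because they are clean. Both positions still carry a marker in $\mathbf v'$, and $\mathbf v'$ has exactly two markers. Hence $\varphi(v'_1)+\varphi(v'_2)=\varphi(v_1)+\varphi(v_2)$, and the difference again has the form $(\eta,-\eta)$.

**(P3).** By Lemma 3.3, a tuple that is not $\mathbf b$-isolated either has a repeated entry or lies in $W^l$. The set $W^l$ has proportion $L^{-l}$.

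**(P4).** Suppose that $z$ is a filler and $z+h\in V$. The coefficient of $z$ in $h=(z+h)-z$ is $-1$, while that of any other filler is $0$ or $1$. So for a given $h\neq0$ there is at most one such $z$. The number of $v\in V$ with $v+h\in V$ is therefore at most $|W|+1\le2|V|/L$.

This proves Proposition 3.1. ∎

## 4. Construction of the action

Fix $\mathcal E$ and $p$ as in Theorem A, with $p=\infty$ for part (i). Put
$$
L_n=\lceil n^{1/p}\rceil\ \text{ if }p<\infty,\qquad
L_n=\lceil\log(n+1)\rceil\ \text{ if }p=\infty.
$$
Then $L_n\to\infty$. For each finite $k\le p$, the series $\sum L_n^{-k}$ diverges along every infinite arithmetic progression. For $l>p$, the series $\sum_nL_n^{-l}$ converges.

### The stages

A *task* is a pair $(\mathbf a,\gamma)$ such that either

- $\mathbf a\in\mathcal E$ and $\gamma\in G$, or
- $|\mathbf a|\le p$ and $\gamma=0$.

In both cases $|\mathbf a|\le p$. Enumerate the tasks, and assign the $i$-th task, $i\ge1$, to all stages $n\equiv2^i\pmod{2^{i+1}}$. This covers the even stages. For part (ii), assign the task $((1),0)$ to all odd stages.

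At a stage $n$ with task $(\mathbf a_n,\gamma_n)$, apply Proposition 3.1 with
$$\mathbf a=\mathbf a_n,\qquad M=2^{n+2}|\mathbf a_n|^2,\qquad L=L_n.$$
Denote the resulting objects by $\Lambda_n,V_n,\varphi_n,A_n,A'_n$.

For part (i), the odd stages are used for rigidity instead. At these stages, let $\Lambda_n=R$, let $V_n$ be the image of $\{0,1,\dots,n\}$ in $R$, and put $\varphi_n=0$ and $\gamma_n=0$.

### The sets $C_n$ and $F_n$

Fix an increasing Følner sequence $(\Phi_r)_{r\ge1}$ of finite sets that contain $0$ and exhaust $G$. For $G=\mathbb Z^d$, use centered cubes. Put $F_0=\{0\}$. Given $F_{n-1}$, define the finite symmetric set
$$H_n=F_{n-1}-F_{n-1}+\{0,\gamma_n,-\gamma_n\}.$$
Write $bH_n=\{by:y\in H_n\}$. By Lemma 2.1, there is a homomorphism $\theta_n:\Lambda_n\to G$ such that, for all $h,h'\in V_n-V_n$ and all integers $b,b'$ with $|b|,|b'|\le n$,
$$
\theta_n(bh-b'h')\in bH_n-b'H_n\quad\Longrightarrow\quad bh=b'h'. \tag{2}
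$$
Set
$$c_n(v)=\theta_n(v)+\varphi_n(v)\gamma_n\quad(v\in V_n),\qquad C_n=c_n(V_n).$$
By (2) with $b=1$ and $b'=0$, the translates $F_{n-1}+c_n(v)$, $v\in V_n$, are pairwise disjoint. In particular, $c_n$ is injective and $|C_n|\ge2$.

Finally, choose $F_n=\Phi_r$ with $r\ge n$ so large that
$$\Phi_n+F_{n-1}+C_n\subset F_n,\qquad |F_n|\ge2|F_{n-1}||C_n|.$$

### The action

These sets satisfy conditions (1-1)–(1-5) of [D2, §1]. Let $T$ be the associated $(C,F)$-action. We recall its description, identifying $C_n$ with $V_n$.

The space $X$ is the increasing union of the sets
$$X_m=F_m\times V_{m+1}\times V_{m+2}\times\cdots,$$
where $(f,v_{m+1},v_{m+2},\dots)\in X_m$ is identified with $(f+c_{m+1}(v_{m+1}),v_{m+2},\dots)\in X_{m+1}$. We call the $v_n$ *digits*.

The cylinder $[f]_m$ consists of the points of $X_m$ with first coordinate $f$. On this cylinder, $\mu$ is $(|C_1|\cdots|C_m|)^{-1}$ times the product of the uniform distributions on the digits. Thus $\mu(X_0)=1$ and $\mu(X_m)\ge2^m$, so $\mu$ is infinite.

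The map $T_g$ adds $g$ to the first coordinate of a point, once the point is written in $X_m$ with $m$ large enough. For $x=(f,v_{m+1},\dots)$ and $x'=(f',v'_{m+1},\dots)$ in $X_m$, we have $x'=T_gx$ if and only if
$$
v'_n=v_n\text{ for all large }n,\quad\text{and}\quad
g=f'-f+\sum_{n>m}\bigl(c_n(v'_n)-c_n(v_n)\bigr). \tag{3}
$$
The action is free, preserves $\mu$, and is of funny rank one along $(F_n)$. For $G=\mathbb Z^d$ it is of rank one. It is ergodic by Kolmogorov's zero–one law, since $X_0$ meets every orbit and every invariant set meets $X_0$ in a tail event.

A *box of level $m$* in $X^k$ is a set $[f_1]_m\times\dots\times[f_k]_m$. A point of the box has digits $\mathbf v_n\in V_n^k$ for $n>m$. Under the normalized measure of the box, these digits are independent and uniform. By martingale convergence, every subset of $X^k$ of positive measure fills more than half of some box.

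## 5. Proof of Theorem A

### 5.1. The conservative and the ergodic products

Write $U_\gamma=T_\gamma\times\mathrm{Id}\times\dots\times\mathrm{Id}$.

**Lemma 5.1.** *Let $(\mathbf a,\gamma)$ be a task, with $|\mathbf a|=k$. Every set $E\subset X^k$ of positive measure contains distinct points $x,x'$ such that $x'=U_\gamma T^{\mathbf a}_gx$ for some $g\in G$.*

*Proof.* Choose a box $B$, of level $m$, more than half of which lies in $E$. Consider the stages $n>m$ assigned to this task. They form an infinite arithmetic progression. On $B$, the events $\{\mathbf v_n\in A_n\cup A'_n\}$ are independent and have probability at least $1/(6L_n^k)$. Since $k\le p$, the Borel–Cantelli lemma shows that almost every point of $B$ lies in one of them.

Given such a point, take the least of these stages $n$ with $\mathbf v_n\in A_n\cup A'_n$, and replace $\mathbf v_n$ by its partner from (P1). This does not change the least stage. We obtain a measure preserving involution of a conull subset of $B$, without fixed points.

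Since $E$ fills more than half of $B$, the involution exchanges two points $x,x'$ of $E$. They differ in a single digit. Name them so that this digit is $\mathbf v\in A_n$ for $x$ and $\mathbf v'\in A'_n$ for $x'$. By (P1),
$$
c_n(\mathbf v')-c_n(\mathbf v)=(a_1\theta_n(h)+\gamma,\ a_2\theta_n(h),\ \dots,\ a_k\theta_n(h))
$$
for some $h\in\Lambda_n$. By (3), $x'=U_\gamma T^{\mathbf a}_{\theta_n(h)}x$. ∎

Taking $\gamma=0$ shows that $T^{\mathbf a}$ is conservative whenever $|\mathbf a|\le p$.

Now let $\mathbf a\in\mathcal E$, and let $E\subset X^k$ be invariant under $T^{\mathbf a}$. As $G$ is countable, we may assume that $E$ is strictly invariant.

Suppose that $E\setminus U_\gamma^{-1}E$ has positive measure for some $\gamma\in G$. By Lemma 5.1, this set contains points $x$ and $x'=T^{\mathbf a}_gU_\gamma x$. Since $x'\in E$, invariance gives $U_\gamma x\in E$. This contradicts $x\notin U_\gamma^{-1}E$.

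Hence $E$ is invariant modulo null sets under all $U_\gamma$. Every permutation of $\mathbf a$ belongs to $\mathcal E$, so the same holds in each coordinate. By Fubini's theorem and the ergodicity of $T$, the set $E$ is null or conull. Therefore $\mathcal E\subset\mathcal E(T)$.

### 5.2. The non-ergodic and the non-conservative products

Let $\mathbf b$ have length $l$, and let $m\ge\max_j|b_j|$. Suppose that
$$x\in[0]_m^l,\qquad x'=T^{\mathbf b}_gx\in[f_1]_m\times\dots\times[f_l]_m.$$
Let $\mathbf v_n$ and $\mathbf v'_n$ be the digits of $x$ and $x'$. For $n\ge m$, define
$$
\mathbf s_n=(f_1,\dots,f_l)+\sum_{m<r\le n}\bigl(c_r(\mathbf v'_r)-c_r(\mathbf v_r)\bigr)\in G^l.
$$
The entries of $\mathbf s_n$ lie in $F_n-F_n$. By (3), the digits of $x$ and $x'$ eventually agree. If they agree at all indices greater than $n$, then $\mathbf s_n=(b_1g,\dots,b_lg)$, which is $\mathbf b$-parallel.

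**Lemma 5.2.** *If $n>m$ and $\mathbf s_n$ is $\mathbf b$-parallel, then $\mathbf v'_n-\mathbf v_n$ is $\mathbf b$-parallel.*

*Proof.* Write $\mathbf v'_n-\mathbf v_n=(h_1,\dots,h_l)$. We have
$$
\mathbf s_n=\mathbf s_{n-1}+\theta_n(\mathbf v'_n-\mathbf v_n)
+\bigl(\varphi_n(\mathbf v'_n)-\varphi_n(\mathbf v_n)\bigr)\gamma_n. \tag{4}
$$
So the $j$-th entry of $\mathbf s_n$ lies in $\theta_n(h_j)+H_n$. Since $\mathbf s_n$ is $\mathbf b$-parallel and $H_n$ is symmetric,
$$\theta_n(b_ih_j-b_jh_i)\in b_iH_n-b_jH_n.$$
By (2), $b_ih_j=b_jh_i$. ∎

**Non-ergodicity.** Let $\mathbf b\notin\mathcal E$. Then $l\ge2$. Choose $f\in G$ with $b_2f\ne0$, which is possible in both cases of Section 2. Take $m\ge\max_j|b_j|$ so large that $f\in F_m$ and $\sum_{n>m}2l^32^{-n}<1$.

If $\gamma_n\ne0$, then $\mathbf a_n\in\mathcal E$, so $\mathbf b\not\preceq\mathbf a_n$ by heredity. By (P2), the set
$$
Z=\{x\in[0]_m^l:\ \mathbf v_n\text{ is $\mathbf b$-safe for every $n>m$ with }\gamma_n\ne0\}
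$$
has positive measure. We claim that its $T^{\mathbf b}$-orbit misses the box $[f]_m\times[0]_m^{l-1}$.

Suppose that $x\in Z$ and that $x'=T^{\mathbf b}_gx$ lies in this box. Let $n>m$ be such that $\mathbf s_n$ is $\mathbf b$-parallel. By Lemma 5.2, so is $\mathbf v'_n-\mathbf v_n$, and hence so is the second term on the right of (4). The third term is also $\mathbf b$-parallel, because either $\gamma_n=0$ or $\mathbf v_n$ is $\mathbf b$-safe. Therefore $\mathbf s_{n-1}$ is $\mathbf b$-parallel.

Since $\mathbf s_n$ is $\mathbf b$-parallel for all large $n$, downward induction shows that $\mathbf s_m=(f,0,\dots,0)$ is $\mathbf b$-parallel. This gives $b_2f=0$, a contradiction.

The claim follows, so $T^{\mathbf b}$ is not ergodic. Together with §5.1, this proves $\mathcal E(T)=\mathcal E$.

**Non-conservativity in part (ii).** Suppose that $l>p$ and that $\mathbf b$ is not of the form $(b,-b)$. Choose $m\ge\max_j|b_j|$ with
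$$\sum_{n>m}\bigl(L_n^{-l}+l^22^{-n}\bigr)<1.$$
By (P3), the set $Z'$ of points of $[0]_m^l$ all of whose digits are $\mathbf b$-isolated has positive measure.

Suppose that two distinct points of $Z'$ lie on one orbit. Let $n>m$ be the last index at which their digits differ. Then $\mathbf s_n$ is $\mathbf b$-parallel, so $\mathbf v'_n-\mathbf v_n$ is $\mathbf b$-parallel by Lemma 5.2. This is impossible, because $\mathbf v_n$ is $\mathbf b$-isolated. Thus $T^{\mathbf b}$ is not conservative.

### 5.3. Rigidity and zero type

The finite sets $F_n-F_n$ increase to $G$.

**Rigidity in part (i).** For odd $n$, put $g_n=\theta_n(1)$. By (2), $g_n\notin F_{n-1}-F_{n-1}$, so $g_n\to\infty$.

Let $m<n$. If $x\in[f]_m$ has $v_n+1\in V_n$, then $T_{g_n}x\in[f]_m$ by (3). These points make up a proportion at least $n/(n+1)$ of the cylinder. Hence $\mu(T_{g_n}A\triangle A)\to0$ along odd $n$ for all cylinders $A$. By approximation, the same holds for all sets of finite measure.

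**Zero type in part (ii).** For $g\ne0$, put $n(g)=\min\{n:g\in F_n-F_n\}$. Then $n(g)\to\infty$ as $g\to\infty$.

Suppose that $x$ and $T_gx$ both lie in $X_0$. Let $n$ be the last index at which their digits differ, and put $h=v'_n-v_n\ne0$. By (3),
$$g\in F_n-F_n\qquad\text{and}\qquad g\in\theta_n(h)+H_n.$$
If $g$ belonged to $F_{n-1}-F_{n-1}$, we would have $\theta_n(h)\in H_n-H_n$, contrary to (2). So $n=n(g)$.

By (2) again, at most one $h\in V_n-V_n$ satisfies $g\in\theta_n(h)+H_n$. Thus $n$ and $h$ depend only on $g$, and the $n$-th digit of $x$ satisfies $v_n+h\in V_n$. By (P4),
$$\mu(X_0\cap T_{-g}X_0)\le\frac{2}{L_{n(g)}}\longrightarrow0\qquad(g\to\infty).$$
The translates of $X_0$ cover $X$. So every set of finite measure lies, up to arbitrarily small measure, in a finite union of such translates. It follows that $T$ is of zero type.

This proves Theorem A, together with its version for tuples of signs in the bounded case. ∎

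## 6. Proofs of Theorems B and C

Exponent tuples again have arbitrary nonzero integer entries. For every action $T$, the family $\mathcal E(T)$ is closed under permuting entries and under passing to nonempty subtuples. Also, $r\mathbf a\in\mathcal E(T)$ implies $\mathbf a\in\mathcal E(T)$ for each nonzero integer $r$. For the converse implication we use a standard eigenfunction argument.

**Lemma 6.1.** *Let $T$ be an i.m.p. action of any $G$, and suppose that $\mathcal E(T)$ contains a tuple of length at least two. Then for every $\mathbf a\in\mathcal E(T)$ and every subgroup $G_0$ of finite index, the restriction of $T^{\mathbf a}$ to $G_0$ is ergodic.*

*Proof.* By the remarks above, $\mathcal E(T)$ contains a pair $(r,s)$ of coprime integers. Let $f$ be an eigenfunction of $T$ of modulus one, so that $f\circ T_g=\chi(g)f$ for a character $\chi$. The function $f(x)^sf(y)^{-r}$ is invariant under $T^{(r,s)}$, hence constant. So $f^r$ and $f^s$ are constant, and therefore $f$ is constant.

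Next, let $F$ be a nonzero bounded eigenfunction of $T^{\mathbf a}$. By ergodicity we may assume that $|F|=1$. Let $U$ act as $T_g$ in the $j$-th coordinate and trivially in the others. Then $(F\circ U)/F$ is invariant under $T^{\mathbf a}$, hence constant. So for almost every choice of the other coordinates, $F$ is an eigenfunction of $T$ in the $j$-th coordinate. By the first paragraph, $F$ does not depend on that coordinate. As $j$ is arbitrary, $F$ is constant.

Finally, the finite Abelian group $G/G_0$ acts on the space of bounded $G_0$-invariant functions. Each such function is therefore a finite sum of bounded eigenfunctions of $T^{\mathbf a}$, and so is constant. ∎

**Proof of Theorem B.** Suppose that $G$ is finitely generated and that $\mathcal E(T)$ contains a tuple of length at least two. For $r\ne0$, the subgroup $rG$ has finite index. By Lemma 6.1, $\mathbf a\in\mathcal E(T)$ implies $r\mathbf a\in\mathcal E(T)$. Together with the remarks before the lemma, this shows that $\mathcal E(T)$ is hereditary.

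Now let $G=\mathbb Z$. All hereditary families occur, by Theorem A. Suppose that $T$ is ergodic and that $\mathcal E(T)$ contains only tuples of length one. The power $T^a$ fails to be ergodic exactly when some $|a|$-th root of unity other than $1$ is an $L^\infty$-eigenvalue of $T$. The eigenvalues form a group. Hence $\mathcal E(T)=\mathcal E_P$, where $P$ is the set of primes $\ell$ for which $e^{2\pi i/\ell}$ is an eigenvalue.

Conversely, let $P$ be a set of primes. By Theorem A, there is a transformation $S$ such that $\mathcal E(S)$ consists of all tuples of length one. Let $T$ be the product of $S$ with the rotation by $(1,1,\dots)$ on the compact group $\prod_{\ell\in P}\mathbb Z/\ell\mathbb Z$. If $\mathbf a\notin\mathcal E_P$, then $T^{\mathbf a}$ has a non-ergodic direct factor, so it is not ergodic.

Let $(a)\in\mathcal E_P$, and expand a bounded $T^a$-invariant function in characters of the compact group. The coefficient $f$ at a nontrivial character satisfies $f\circ S^a=\zeta f$ for a root of unity $\zeta\ne1$. All nonzero powers of $S$ are ergodic, so $f$ is constant, hence zero. The coefficient at the trivial character is $S^a$-invariant, hence constant. Thus $T^a$ is ergodic, and $\mathcal E(T)=\mathcal E_P$. ∎

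**Proof of Theorem C.** The three conditions on $\mathcal S$ are necessary, because $T$ is ergodic, an action and its inverse have the same invariant sets, and subproducts of an ergodic product are ergodic.

Suppose that $2G$ is infinite and that $\mathcal S$ satisfies these conditions. Let $\mathcal E_0$ be the family of nonempty tuples of signs with $r$ entries $1$ and $s$ entries $-1$, where $(r,s)\in\mathcal S$. If $\mathbf b\preceq\mathbf a$ and both are tuples of signs, then the scaling factor is $\pm1$. So $\mathcal E_0$ is hereditary among tuples of signs.

If $G$ has bounded exponent, apply the bounded case of Sections 2–5 to $\mathcal E_0$. Otherwise, apply Theorem A to the hereditary family
$$\{\mathbf b:\mathbf b\preceq\mathbf a\text{ for some }\mathbf a\in\mathcal E_0\},$$
whose tuples of signs are exactly those of $\mathcal E_0$. In both cases, with $p=\infty$, we obtain rigid and zero-type funny rank-one actions with $\mathcal S(T)=\mathcal S$. The choice $\mathcal S=\{(r,s):rs=0\}$ gives infinite ergodic index with $T\times T^{-1}$ not ergodic.

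Suppose finally that $2G$ is finite. Then $G_0=\{g:2g=0\}$ has finite index, and all $k$-fold products of $T$ and $T^{-1}$ have the same restriction to $G_0$. If $k\ge2$ and one of these products is ergodic, then this restriction is ergodic by Lemma 6.1, so all of them are ergodic. The case $k=1$ is trivial. ∎

**Remark.** Theorems B and C classify ergodic products only. They do not decide the question from [LSA] whether conservativity of all Cartesian powers of $T$ implies conservativity of all Cartesian powers of $T\times T^{-1}$.

## References

[AFS] T. Adams, N. Friedman, C. E. Silva, *Rank-one power weakly mixing non-singular transformations*, Ergodic Theory Dynam. Systems 21 (2001).

[AS] T. M. Adams, C. E. Silva, *On infinite transformations with maximal control of ergodic two-fold product powers*, Israel J. Math. 209 (2015); arXiv:1402.1818.

[C+] J. Clancy, R. Friedberg, I. Kasmalkar, I. Loh, T. Pădurariu, C. E. Silva, S. Vasudevan, *Ergodicity and conservativity of products of infinite transformations and their inverses*, Colloq. Math. 143 (2016); arXiv:1408.2445.

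[D1] A. I. Danilenko, *$(C,F)$-actions in ergodic theory*, in: Geometry and Dynamics of Groups and Spaces, Progr. Math. 265, Birkhäuser, 2008.

[D2] A. I. Danilenko, *Finite ergodic index and asymmetry for infinite measure preserving actions*, Proc. Amer. Math. Soc. 144 (2016); arXiv:1412.4257. Numbering follows the arXiv version.

[DGMS] S. L. Day, B. R. Grivna, E. P. McCartney, C. E. Silva, *Power weakly mixing infinite transformations*, New York J. Math. 5 (1999); arXiv:math/9803105.

[KP] S. Kakutani, W. Parry, *Infinite measure preserving transformations with "mixing"*, Bull. Amer. Math. Soc. 69 (1963), 752–756.

[LSA] I. Loh, C. E. Silva, B. Athiwaratkun, *Infinite symmetric ergodic index and related examples in infinite measure*, Studia Math. 243 (2018), 101–115; arXiv:1702.01455.
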